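\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CExt}{\mathop{\mathcal{E}\mathit{xt}}\nolimits}
\newcommand{\CHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
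\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Derived categories of curves and the Hecke correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the universal bundle embeds the derived category of any curve of genus
at least two into that of the moduli space of stable rank two bundles with fixed determinant of odd degree.
The proof consists of one Hecke modification and a count of weights.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero, and $\BD(X)$ stands for the bounded
derived category of coherent sheaves on a variety $X$.
Given a smooth projective curve $C$ of genus $g > 1$ and a line bundle $L$ of odd degree on it,
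the stable bundles of rank~2 and determinant $L$ have a fine moduli space $M = M_C(2,L)$,
which is a Fano manifold \cite[Th\'eor\`eme~F]{DN}.
A universal bundle $\CE$ on $C \times M$ defines a Fourier--Mukai functor $\Phi_\CE$.
The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{theorem-main}
For every curve $C$ of genus $g > 1$ and every line bundle $L$ of odd degree the functor
\begin{equation*}
\Phi_\CE \colon \BD(C) \to \BD(M_C(2,L))
\end{equation*}
is fully faithful, and its image is an admissible subcategory.
\end{theorem}

For generic $C$ this is the main result of Fonarev and Kuznetsov~\cite{FK}.
For arbitrary $C$ it appears there as a conjecture, whose proof was completed by Narasimhan~\cite{N1,N2}.

The argument runs as follows. By the Bondal--Orlov criterion, we have to compute the cohomology
of $\CE_x \otimes \CE_y^\vee$ for $x,y \in C$.
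We do this on the stack of \emph{all} bundles with determinant $L$.
There the Hecke correspondence at $x$, which parametrizes inclusions $E' \subset E$ with $E/E' \cong \CO_x$,
is a $\PP^1$-bundle over each of its two ends.
The line bundle with fiber $E/E'$ is $\CO(1)$ for one projection and $\CO(-1)$ for the other.
The first fact lifts the computation to the correspondence, and the second finishes it,
both for $x \ne y$ and for $x = y$.
It remains to see that removing the unstable bundles does not change the cohomology.
This comes down to the fact that each Harder--Narasimhan stratum has codimension at least two.

Let us compare this with the known proofs.
Fonarev and Kuznetsov compute with spinor bundles on the Desale--Ramanan model for hyperelliptic curves, and then deform.
Narasimhan~\cite{N1} uses the Hecke correspondence between moduli \emph{spaces},
where the second projection is a $\PP^1$-fibration only over an open subset.
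This gives vanishing for $x \ne y$ in low degrees. It is supplemented by a positivity statement and Le Potier's theorem
in high degrees, and by theorems of Narasimhan and Ramanan~\cite{NR} for $x = y$;
genera 2 and 3 need separate arguments~\cite{N2}. The method is extended to higher rank in~\cite{BM}.
Lee and Moon~\cite{LM1} treat all coprime ranks and degrees by wall-crossing for parabolic bundles,
and Tevelev and Torres~\cite{TT} also embed symmetric powers of $C$, by wall-crossing for stable pairs.
Xu and Yau~\cite{XY} (see also~\cite{LM2,Xu}) compute on the stack by means of Teleman's Borel--Weil--Bott theorem
for loop groups~\cite{T1}, and pass to $M$ by the theory of $\Theta$-stratifications~\cite{HL}.

Our proof is closest to~\cite{N1} and~\cite{XY}.
The acyclicity of $\CO(-1)$ on Hecke curves is the idea we take from the former,
and the plan of computing on the stack first is that of the latter.
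The weight count is Teleman's argument from~\cite{T2}, which in rank two can be carried out by hand.
What we add is the observation that on the stack a single Hecke modification does the entire computation,
including the case $x = y$ (Proposition~\ref{proposition-hecke}).
As a result we need no loop groups, wall-crossing, positivity of $\CE_x$ or results of~\cite{NR},
and all curves are treated at once.
Apart from generalities on moduli of bundles and on sheaf cohomology, we quote only the Bondal--Orlov criterion
and Kodaira vanishing for~$\CO_M$.

Section~\ref{section-main} contains the Hecke computation and deduces Theorem~\ref{theorem-main}
from a comparison between the stack and its stable locus (Proposition~\ref{proposition-restriction}).
The comparison is proved in Section~\ref{section-computations}.

\section{The Main Theorem}\label{section-main}

Twisting $\CE$ by a line bundle on $C$ changes $\Phi_\CE$ by an autoequivalence of $\BD(C)$,
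so from now on we assume that $\deg L = 1$.
For a bundle $\CF$ on a product $C \times T$ we write $\CF_x$ for its restriction to $\{x\} \times T$,
and $\pr$ for the projection to $T$.
A sheaf is called \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.
Our stacks are Artin stacks locally of finite type over $\kk$;
for the formal properties of quasicoherent cohomology on them see~\cite{LMB,Olsson}.

\subsection{The stack of bundles}

Let $\FB = \FB(L)$ be the stack of all rank~2 bundles $E$ on $C$ equipped with an isomorphism $\det E \cong L$.
It is smooth, because deformations of bundles on a curve are unobstructed.
Denote by $\CF$ the tautological bundle on $C \times \FB$, and by $\FB_0 \subset \FB$ the open substack of stable bundles.

\begin{lemma}\label{lemma-gerbe}
We have $H^\bullet(\FB_0,\CO) = \kk$ and
$H^\bullet(\FB_0,\CF_x \otimes \CF_y^\vee) \cong \Ext^\bullet(\CE_y,\CE_x)$ for all $x,y \in C$.
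\end{lemma}

\begin{proof}
Write $\det\CE \cong L \boxtimes \Theta$.
A $T$-point of $\FB_0$ is given by a morphism $f \colon T \to M$, a line bundle $N$ on $T$,
and a trivialization of $N^2 \otimes f^*\Theta$; the corresponding family is the pullback of $\CE$ twisted by $N$.
So, over an open set $U \subset M$ where $\Theta$ is trivial, the natural map $\gamma \colon \FB_0 \to M$
is the projection $U \times B\mu_2 \to U$. Hence $R\gamma_*\CO \cong \CO_M$, and $\gamma^*$ preserves the cohomology of vector bundles.
The twist by $N$ cancels in $\CF_x \otimes \CF_y^\vee$, so this bundle is $\gamma^*(\CE_x \otimes \CE_y^\vee)$.
Finally, $H^\bullet(M,\CO_M) = \kk$ by Kodaira vanishing, as $M$ is Fano.
\end{proof}

The next statement, proved in Section~\ref{section-computations}, lets us forget about stability.

\begin{proposition}\label{proposition-restriction}
Let $\CW$ be either $\CO_\FB$ or $\CF_x \otimes \CF_y^\vee$, where $x,y \in C$ may coincide.
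Then the restriction $H^\bullet(\FB,\CW) \to H^\bullet(\FB_0,\CW)$ is an isomorphism.
\end{proposition}

\subsection{Hecke modifications}

Fix a point $x \in C$ and a local parameter $t$ at $x$.
Let $p \colon \FH \to \FB$ be the $\PP^1$-bundle of rank one quotients of $\CF_x$,
and let $p^*\CF_x \to \CQ$ be the universal quotient.
Define a sheaf $\CF'$ on $C \times \FH$ by the exact sequence
\begin{equation*}
0 \to \CF' \to (\mathrm{id} \times p)^*\CF \to \CO_x \boxtimes \CQ \to 0.
\end{equation*}
Locally near $\{x\} \times \FH$ the middle term has a basis $e_1,e_2$ such that $te_1,e_2$ is a basis of $\CF'$.
Thus $\CF'$ is a family of bundles with determinant $L(-x)$, and we obtain a correspondence
\begin{equation*}
\FB(L) \xleftarrow{\ p\ } \FH \xrightarrow{\ q\ } \FB(L(-x)).
\end{equation*}
The same bases show that there is an exact sequence of vector bundles on $\FH$
\begin{equation}\label{eq:four-terms}
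0 \to \CQ \to \CF'_x \to p^*\CF_x \to \CQ \to 0,
\end{equation}
whose first map, at a point $E' \subset E$ of $\FH$, is the multiplication $t \colon E/E' \to E'/E'(-x)$.

\begin{lemma}\label{lemma-acyclic}
For every $y \in C$, including $y = x$, the bundle $\CQ \otimes \CF_y^{\prime\vee}$ on $\FH$ is acyclic.
\end{lemma}

\begin{proof}
The inclusion $E' \subset E$ is determined by $E'$ together with the line $\ell = E(-x)/E'(-x)$ in $E'_x$.
Every line $\ell$ occurs: one recovers $E(-x)$ as the kernel of $E' \to E'_x/\ell$.
These mutually inverse constructions work in families.
So $q$ is the $\PP^1$-bundle of lines in $E'_x$, and the first map of~\eqref{eq:four-terms}
identifies $\CQ$ with its tautological subbundle $\CO(-1)$. Therefore $Rq_*\CQ = 0$.
Since $\CF'_y$ is a pullback under $q$, the projection formula gives the claim.
\end{proof}

\begin{proposition}\label{proposition-hecke}
If $x \ne y$, then $H^\bullet(\FB,\CF_x \otimes \CF_y^\vee) = 0$.
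For $x = y$ there is a long exact sequence
\begin{equation*}
\dots \to H^i(\FB,\CO) \to H^i(\FB,\CF_x \otimes \CF_x^\vee) \to H^{i-1}(\FB,\CO) \to H^{i+1}(\FB,\CO) \to \dots
\end{equation*}
\end{proposition}

\begin{proof}
Since $Rp_*\CO \cong \CO$ and $Rp_*\CQ \cong \CF_x$, we have
\begin{equation*}
H^\bullet(\FB,\CO) \cong H^\bullet(\FH,\CO),
\qquad
H^\bullet(\FB,\CF_x \otimes \CF_y^\vee) \cong H^\bullet(\FH,\CQ \otimes p^*\CF_y^\vee).
\end{equation*}
If $y \ne x$, then $p^*\CF_y \cong \CF'_y$, and the last group vanishes by Lemma~\ref{lemma-acyclic}.
If $y = x$, we apply $\CHom(-,\CQ)$ to~\eqref{eq:four-terms} and get an exact sequence
\begin{equation*}
0 \to \CO \to \CQ \otimes p^*\CF_x^\vee \to \CQ \otimes \CF_x^{\prime\vee} \to \CO \to 0.
\end{equation*}
Its third term is acyclic by Lemma~\ref{lemma-acyclic}.
So the image $\CG$ of the middle map satisfies $H^i(\FH,\CG) \cong H^{i-1}(\FH,\CO)$,
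and the required sequence is the cohomology sequence of $0 \to \CO \to \CQ \otimes p^*\CF_x^\vee \to \CG \to 0$.
\end{proof}

\subsection{Full faithfulness}

For a kernel that is a vector bundle, and with a curve as the source, the criterion of Bondal and Orlov reads as follows.

\begin{theorem}[{\cite[Theorem~1.1]{BO}}]\label{theorem-bo}
Let $X$ be a smooth projective variety and $\CE$ a vector bundle on $C \times X$.
Suppose that $\Ext^\bullet(\CE_y,\CE_x) = 0$ whenever $x \ne y$,
and that for every $x \in C$ one has $\Hom(\CE_x,\CE_x) = \kk$ and $\Ext^i(\CE_x,\CE_x) = 0$ for $i \ge 2$.
Then $\Phi_\CE \colon \BD(C) \to \BD(X)$ is fully faithful.
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-main}}]
Lemma~\ref{lemma-gerbe} and Proposition~\ref{proposition-restriction} show that
$H^\bullet(\FB,\CO) = \kk$ and $H^\bullet(\FB,\CF_x \otimes \CF_y^\vee) \cong \Ext^\bullet(\CE_y,\CE_x)$.
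Substituting this into Proposition~\ref{proposition-hecke}, we find
\begin{equation*}
\Ext^\bullet(\CE_y,\CE_x) \cong
\begin{cases}
0, & \text{if $x \ne y$,}\\
\kk \oplus \kk[-1], & \text{if $x = y$.}
\end{cases}
\end{equation*}
So $\Phi_\CE$ is fully faithful by Theorem~\ref{theorem-bo}.
Its image is admissible because a Fourier--Mukai functor between smooth projective varieties has both adjoints.
\end{proof}

\section{Cohomological computations}\label{section-computations}

It remains to prove Proposition~\ref{proposition-restriction}.
We remove the unstable bundles one stratum at a time, and check that each stratum
contributes only terms of negative weight, which have no cohomology.

\subsection{Preliminaries}

Fix an integer $d \ge 1$.
Let $\FP_d$ be the stack of line bundles $A$ of degree $d$ on $C$, and $\CA$ the tautological line bundle on $C \times \FP_d$.
We say that a vector bundle on $\FP_d$ has \emph{weight} $w$ if the scalar automorphism $\lambda$ of $A$
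acts on its fiber at $A$ by $\lambda^w$. For instance, $\CA_x$ has weight~1.
A choice of Poincar\'e bundle gives $\FP_d \cong \Pic^d(C) \times B\Gm$, so cohomology on $\FP_d$
is the $\Gm$-invariant part of cohomology on $\Pic^d(C)$.
In particular, a bundle of nonzero weight is acyclic.

\subsection{Stacks of extensions}

Let $\FS_d$ be the stack of pairs $A \subset E$, where $E \in \FB$ and $A$ is a line subbundle of degree $d$.
Equivalently, it is the stack of extensions
\begin{equation}\label{eq:extension}
0 \to A \to E \to A^{-1} \otimes L \to 0, \qquad \deg A = d.
\end{equation}
Let $\pi \colon \FS_d \to \FP_d$ be the map that remembers $A$.

\begin{lemma}\label{lemma-negative}
The stack $\FS_d$ is smooth and quasicompact.
If $\CG$ is a vector bundle of weight $w < 0$ on $\FP_d$, then $\pi^*\CG$ is acyclic.
\end{lemma}

\begin{proof}
Choose an effective divisor $D \subset C$ of degree $2d$, so that $A^2 \otimes L^{-1}(-D)$ has degree $-1$. Then
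\begin{equation*}
\CK^0 = \pr_*\big((\CA^2 \otimes L^{-1})|_{D \times \FP_d}\big)
\qquad\text{and}\qquad
\CK^1 = R^1\pr_*\big(\CA^2 \otimes L^{-1}(-D)\big)
\end{equation*}
are vector bundles of weight~2 on $\FP_d$.
Let $\FT$ be the stack of extensions~\eqref{eq:extension} with a chosen splitting over $D$.
The map $\FT \to \FS_d$ is a torsor under $\pi^*\CK^0$, hence smooth and surjective.

An extension split over $D$ is the same as an extension of $A^{-1} \otimes L$ by $A(-D)$:
in one direction take the kernel of the map $E \to A|_D$ given by the splitting,
and in the other push out along $A(-D) \to A$.
Extensions of the latter kind have no nontrivial automorphisms, since $H^0(C,A^2 \otimes L^{-1}(-D)) = 0$.
So $\FT$ is the total space of $\CK^1$, which proves the first claim.

The $(n+1)$-fold fiber product $\FT_n$ of $\FT$ over $\FS_d$ parametrizes extensions with $n+1$ splittings over $D$.
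Thus it is the total space of the bundle $\CK_n = \CK^1 \oplus (\CK^0)^{\oplus n}$, and the pullback of $\CG$ to it has cohomology
\begin{equation*}
H^\bullet(\FT_n,\CG) = \bigoplus_{m \ge 0} H^\bullet(\FP_d,\CG \otimes \Sym^m\CK_n^\vee).
\end{equation*}
The $m$-th bundle on the right has weight $w - 2m < 0$, so all these groups vanish.
The descent spectral sequence $E_1^{n,i} = H^i(\FT_n,\CG) \Rightarrow H^{n+i}(\FS_d,\pi^*\CG)$ now proves the second claim.
\end{proof}

\subsection{The stratification}

For $d \ge 0$ let $\FB_d \subset \FB$ be the substack of bundles with no line subbundle of degree greater than $d$;
for $d = 0$ this is the stable locus, as before.
The substacks $\FB_0 \subset \FB_1 \subset \cdots$ are open~\cite{Shatz} and cover $\FB$.
The following description of the Harder--Narasimhan strata is classical~\cite{AB,Shatz}; we recall its proof.

\begin{lemma}\label{lemma-strata}
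For $d \ge 1$ the forgetful map identifies $\FS_d$ with a closed substack of $\FB_d$ whose complement is $\FB_{d-1}$.
Its normal bundle is $\pi^*\CN$, where $\CN = R^1\pr_*(\CA^{-2} \otimes L)$ has weight $-2$ and rank $g + 2d - 2$.
\end{lemma}

\begin{proof}
In~\eqref{eq:extension} we have $\deg(E/A) = 1 - d < d$, so $A$ is the only line subbundle of $E$ of degree at least $d$.
Hence $\FS_d$ maps bijectively onto $\FB_d \setminus \FB_{d-1}$.
If $E \in \FB_d$, every invertible subsheaf of degree $d$ in $E$ is saturated.
So $\FS_d \to \FB_d$ is the relative Quot scheme of quotients of rank~1 and degree $1 - d$, and is proper.
Each of its nonempty fibers is a single point with tangent space $\Hom(A,E/A) = 0$. Therefore it is a closed embedding.

First order deformations of $E$ in $\FB$ are given by $H^1(C,\mathfrak{sl}(E))$, and those of the pair $A \subset E$
by $H^1(C,\mathfrak{b})$, where $\mathfrak{b} \subset \mathfrak{sl}(E)$ consists of the traceless endomorphisms preserving $A$.
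The same holds in families, with $R^1\pr_*$ in place of $H^1$.
Since $\mathfrak{sl}(E)/\mathfrak{b} \cong \CHom(A,E/A) \cong A^{-2} \otimes L$, the normal bundle is $\pi^*\CN$.
As $\deg(A^{-2} \otimes L) = 1 - 2d < 0$, the rank of $\CN$ is given by Riemann--Roch.
\end{proof}

\subsection{From all bundles to stable bundles}

We can now finish the argument.

\begin{proof}[Proof of Proposition~\textup{\ref{proposition-restriction}}]
Fix $d \ge 1$. Let $j \colon \FB_{d-1} \to \FB_d$ be the inclusion, $\CI$ the ideal of $\FS_d$ in $\FB_d$, and
\begin{equation*}
c = g + 2d - 2 \ge 2
\end{equation*}
its codimension. We have $j_*\CO = \CO$, and for $i > 0$ the sheaf $R^ij_*\CO$ is the local cohomology sheaf
$\varinjlim_n \CExt^{i+1}(\CO/\CI^n,\CO)$, see~\cite[Corollary~1.9 and Theorem~2.8]{LC}.
These identifications commute with smooth base change, and so they hold on stacks.
Since $\FS_d$ and $\FB_d$ are smooth, $\CExt^i(\CI^n/\CI^{n+1},\CO)$ vanishes for $i \ne c$, and for $i = c$ it is the bundle
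\begin{equation}\label{eq:graded}
\pi^*(\det\CN \otimes \Sym^n\CN)
\end{equation}
on $\FS_d$. So the only higher direct image is $R^{c-1}j_*\CO$,
and it has an exhaustive increasing filtration with quotients~\eqref{eq:graded}, $n \ge 0$.

By~\eqref{eq:extension}, the restriction of $\CF_x \otimes \CF_y^\vee$ to $\FS_d$ has a filtration whose quotients are
the four line bundles $\pi^*(\CA_x^{\pm1} \otimes \CA_y^{\pm1})$, of weights at most~2.
The bundle $\CO$ has weight~0.
For either choice of $\CW$, then, the sheaf $\CW \otimes R^{c-1}j_*\CO$ has an exhaustive increasing filtration
with quotients of the form $\pi^*\CG$, where $\CG$ has weight at most
\begin{equation}\label{eq:weight}
2 - 2c < 0.
\end{equation}
These quotients are acyclic by Lemma~\ref{lemma-negative}.
The stack $\FB_d = \FB_0 \cup \FS_1 \cup \dots \cup \FS_d$ is noetherian, so cohomology on it commutes with increasing unions,
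and $\CW \otimes R^{c-1}j_*\CO$ is acyclic too.
By the Leray spectral sequence for $j$, the restriction $H^\bullet(\FB_d,\CW) \to H^\bullet(\FB_{d-1},\CW)$ is an isomorphism.
Hence so is $H^\bullet(\FB_d,\CW) \to H^\bullet(\FB_0,\CW)$, for every $d$.

Finally, by Lemma~\ref{lemma-strata} the complement of $\FB_d$ in the smooth stack $\FB$ has codimension $g + 2d$.
The local cohomology of a vector bundle along it vanishes in degrees below this number \cite[Theorem~3.8]{LC},
so $H^i(\FB,\CW) \to H^i(\FB_d,\CW)$ is an isomorphism for $i \le g + 2d - 2$.
For any given $i$ it remains to take $d$ large.
\end{proof}

\begin{remark}
Proposition~\ref{proposition-hecke} holds in any genus.
The assumption $g > 1$ is what gives $c \ge 2$, and hence~\eqref{eq:weight}, on the first stratum $\FS_1$.
For $g = 1$ this inequality fails, and so does the theorem, since $M$ is then a point.
\end{remark}

\end{document}
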